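\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bK}{{\bf K}}
\newcommand{\Tper}{T_{\rm per}}
\newcommand{\MD}{M_{\rm Dir}}
\newcommand{\ED}{E_{\rm D}}
\newcommand{\vD}{v_{\rm D}}
\newcommand{\BL}{{\rm BL}(d_0,\varepsilon)}
\newcommand{\PBL}{{\rm Proj}_{\BL}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\spec}{{\rm spec}}

\begin{document}

\title{A short proof of the effective gap theorem\\ for continuous Floquet Hamiltonians}
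\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a honeycomb potential, let $A$ be periodic, and set
$$H^\varepsilon(t)=-\Delta+V(\bx)+2i\varepsilon A(\varepsilon t)\cdot\nabla .$$
Sagiv and Weinstein proved that a quasi-energy gap of the associated Dirac equation is an {\it effective gap} of $H^\varepsilon(t)$: a state with quasi-energies in a short subinterval of the gap keeps a fixed fraction of its norm outside the space of band-limited Dirac wave-packets. We give a self-contained proof of about two pages. An explicit isometry nearly intertwines the Schr\"odinger and Dirac monodromy operators, and the theorem follows from this by one triangle inequality. The conclusion is also stronger. The subinterval need not be short, and the component of the state along the wave-packets tends to zero with $\varepsilon$. It is $\mathcal{O}(\varepsilon)$ if $A$ is continuously differentiable.
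\end{abstract}

\section{Introduction}

This note concerns the slowly driven Schr\"odinger equation
\begin{equation}\label{eq:schr}
i\partial_t\psi=H^\varepsilon(t)\psi,\qquad H^\varepsilon(t)=H^0+2i\varepsilon A(\varepsilon t)\cdot\nabla,\qquad H^0=-\Delta+V(\bx),
\end{equation}
in $L^2(\R^2)$. The potential $V$ has honeycomb symmetry, $A:\R\to\R^2$ is continuous and $\Tper$-periodic, and $\varepsilon>0$ is small. The equation models irradiated graphene and arrays of helical waveguides. The main example is circular forcing,
\begin{equation}\label{eq:circ}
A(T)=R(\cos\omega T,\sin\omega T),\qquad \Tper=2\pi/\omega .
\end{equation}
{\it Our aim is an elementary proof of the effective gap theorem of Sagiv and Weinstein \cite{SW22} for \eqref{eq:schr}.}

\subsection{Monodromy operators and effective gaps}

Let $U^\varepsilon(t)$ be the unitary flow of \eqref{eq:schr}, and let $M^\varepsilon=U^\varepsilon(\Tper/\varepsilon)$ be its monodromy operator. For an interval $\cI$, write $\Pi^\varepsilon(\cI)$ for the spectral projection of $M^\varepsilon$ on the arc $\{e^{-i\nu}:\nu\in\cI\}$.

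Slow modulations of the Bloch modes at a Dirac point $(\bK,\ED)$ of $H^0$, with envelopes of band-width $d_0$, form a subspace $\BL\subset L^2(\R^2)$. The envelopes approximately obey a Dirac equation, whose monodromy operator on envelopes of band-width $d_0$ we call $\MD$. Precise definitions are in Sections \ref{sec:honey}--\ref{sec:eff}. Suppose that $\MD$ has a gap: for some $\tilde g>0$,
\begin{equation}\label{eq:gap}
\spec(\MD)\cap\{e^{iy}:|y|<\tilde g\Tper\}=\emptyset .
\end{equation}
Put $\cI(g)=[(\varepsilon^{-1}\ED-g)\Tper,\,(\varepsilon^{-1}\ED+g)\Tper]$.

\begin{theorem*}[{\cite[Theorem 5.1]{SW22}}]
Let $A$ be given by \eqref{eq:circ}, let $d_0$ and $\tilde g$ satisfy \eqref{eq:gap}, and let $0<g<\tilde g$. Then there are $\varepsilon_0,C_1,C_2>0$ such that
\begin{equation}\label{eq:SW}
\|(I-\PBL)u\|\ \ge\ C_2(\tilde g-g)\|u\|
\end{equation}
whenever $0<\varepsilon<\varepsilon_0$ and $u=\Pi^\varepsilon(\cI')u$ for an interval $\cI'\subset\cI(g)$ of length at most $C_1(\tilde g-g)$.
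\end{theorem*}

Sagiv and Weinstein remark that their result extends to every periodic forcing for which \eqref{eq:gap} holds. We work in that generality.

\subsection{What this note proves}

{\it We show (Theorem \ref{thm:main}) that $\|\PBL\,\Pi^\varepsilon(\cI(g))\|\to0$ as $\varepsilon\to0$, at the rate $\mathcal{O}(\varepsilon)$ if $A\in C^1$.} This gives \eqref{eq:SW} with no restriction on the length of $\cI'$. The proof has three steps.
\begin{enumerate}
\item Lemma \ref{lem:iso}: By Plancherel's theorem, the map $J$ from envelopes to wave-packets is an isometry.
\item Proposition \ref{prop:dyn}: Let $N=e^{i\ED\Tper/\varepsilon}M^\varepsilon$. The Fredholm alternative and Duhamel's formula show that $NJ-J\MD$ is small in operator norm.
\item Section \ref{sec:pfmain}: Hence $X=\Pi^\varepsilon(\cI(g))J$ nearly solves $X(\MD-I)=(N-I)X$. The left side has norm at least $|e^{i\tilde g\Tper}-1|\,\|X\|$, and the right side has norm at most $|e^{ig\Tper}-1|\,\|X\|$. So $X$ is small.
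\end{enumerate}

\subsection{Earlier work and remarks}

\paragraph{The original proof.} In \cite[Section 8]{SW22} the Dirac approximation comes from a three-term multiple-scale expansion. Its error analysis uses a second, inhomogeneous Dirac equation, Sobolev bounds for both equations, and sums over all Bloch bands, controlled by $L^\infty$ eigenfunction bounds and Weyl asymptotics. An averaging lemma is proved by Poisson summation in \cite[Section 7]{SW22}. Finally, \cite[Section 6]{SW22} extends the approximate monodromy operator to $L^2(\R^2)$, treats $u$ as an approximate eigenvector, and diagonalizes $\MD$.

Of this we keep only the first-order corrector and the use of unitarity to bound the error. Two observations make the rest unnecessary. First, the corrector is built from four fixed pseudo-periodic functions, and the single isometry of Lemma \ref{lem:iso} controls it, the residual and the wave-packet at once. Second, we apply the spectral projection to wave-packets, instead of splitting $u$ along $\BL$ and its orthogonal complement. The dynamics on the complement, about which the Dirac equation says nothing, then never enter.

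\paragraph{Later work.} The sequel \cite{SW26} treats general Bloch eigenvalues, and states invariance results for an arc which contains the whole effective spectrum. It takes the validity of the effective dynamics as a hypothesis, so it does not replace \cite[Section 8]{SW22}. We neither use nor recover its results. We know of no other proof of the theorem above.

\paragraph{Sources of the tools.} Each tool used here is classical; the contribution is the short route through them. The isometry is a piece of the Bloch transform, in the envelope form of Luttinger and Kohn \cite{LK55}; see also \cite{BB11}. The corrector is that of first-order $k\cdot p$ theory \cite{LK55}. It plays the role of the integration by parts in adiabatic and strong-coupling theorems \cite{BFGY22,Kato50}. The third step is the argument behind the $\sin\Theta$ theorem of Davis and Kahan \cite{DK70}; see \cite[Chapter VII]{Bhatia} for normal operators. Dirac dynamics for the undriven equation were justified in \cite{FW14}.

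\subsection{Plan of the paper}

Sections \ref{sec:honey}--\ref{sec:eff} fix the setting and state the two auxiliary results. The main theorem is stated in Section \ref{sec:main} and deduced from them in Section \ref{sec:pfmain}. They are proved in Sections \ref{sec:pfiso} and \ref{sec:pfdyn}.

\subsection{Notation}

\begin{itemize}
\item $\Lambda$ is the equilateral triangular lattice of unit spacing, $\Omega$ is a fundamental cell, and $\Lambda^*$ is the dual lattice. Distinct points of $\Lambda^*$ are at least $4\pi/\sqrt3$ apart. The point $\bK$ is a vertex of the Brillouin zone.
\item $L^2_\bK$ is the space of $f\in L^2_{\rm loc}(\R^2)$ with $f(\bx+\bv)=e^{i\bK\cdot\bv}f(\bx)$ for all $\bv\in\Lambda$. Its inner product is $|\Omega|^{-1}\int_\Omega\overline{f_1}f_2$, so the functions $e^{i\bq\cdot\bx}$, $\bq\in\bK+\Lambda^*$, form an orthonormal basis. We put $H^2_\bK=L^2_\bK\cap H^2_{\rm loc}$.
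\item $p=-i\nabla_\bx$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.
\item $B=\{\xi\in\R^2:|\xi|\le d_0\}$, where $d_0>0$ is fixed. Throughout, $0<\varepsilon\le\min(1,1/d_0)$.
\item Of the flow $U^\varepsilon(t)$ we use only that it is unitary and strongly continuous, that $U^\varepsilon(0)=I$, and that\footnote{These facts are standard, also for merely continuous $A$. Let $U_0(t)$ be the Fourier multiplier $\exp\big(-i\int_0^t(|\bk|^2-2\varepsilon A(\varepsilon s)\cdot\bk)\,ds\big)$. Then $U^\varepsilon=U_0U_1$, where $U_1$ is the Dyson series of the bounded, self-adjoint, strongly continuous family $U_0(t)^*VU_0(t)$ \cite[Section X.12]{RS2}. Differentiating $U_1^*U_0^*f$ gives \eqref{eq:flow}.}
\begin{equation}\label{eq:flow}
\partial_t\,U^\varepsilon(t)^*f=i\,U^\varepsilon(t)^*H^\varepsilon(t)f,\qquad f\in H^2(\R^2).
\end{equation}
\end{itemize}

\section{Honeycomb potentials and the Dirac point}\label{sec:honey}

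A honeycomb potential is real, $\Lambda$-periodic, even, and invariant under rotation by $2\pi/3$. The only regularity we need is $V\in L^\infty$. Then
$$h=H^0-\ED\quad\text{in } L^2_\bK,\qquad\text{with domain } H^2_\bK,$$
is self-adjoint and has compact resolvent. In particular the Fredholm alternative holds: ${\rm ran}\,h=(\ker h)^\perp$.

As in \cite{SW22}, we assume that $(\bK,\ED)$ is a Dirac point. Thus $\ker h$ has an orthonormal basis $\Phi_1,\Phi_2$ with
$$\langle\Phi_j,p\,\Phi_j\rangle=0\quad(j=1,2),\qquad \langle\Phi_1,2p\,\Phi_2\rangle=\vD(1,i)^\top,\quad \vD>0.$$
Generic honeycomb potentials have such points \cite{FW12}. Let $\Phi:\C^2\to L^2_\bK$ be the isometry $\Phi a=a_1\Phi_1+a_2\Phi_2$. For $\kappa\in\R^2$, introduce the Hermitian matrix
\begin{equation}\label{eq:D}
D(\kappa)=\Phi^*(2\kappa\cdot p)\Phi=\vD(\kappa_1\sigma_1-\kappa_2\sigma_2).
\end{equation}

\section{Band-limited wave-packets}\label{sec:bl}

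\begin{definition}[{\cite[Definition 4.1]{SW22}}]
$\BL$ is the set of functions $\sum_{j=1,2}\alpha_j(\varepsilon\bx)\Phi_j(\bx)$, where $\alpha_1,\alpha_2\in L^2(\R^2)$ have Fourier transforms supported in $B$.
\end{definition}

For $F\in L^2(B;L^2_\bK)$, define
\begin{equation}\label{eq:S}
(SF)(\bx)=\frac{\varepsilon}{2\pi}\int_Be^{i\varepsilon\xi\cdot\bx}F(\xi,\bx)\,d\xi .
\end{equation}

\begin{lemma}[Isometry Lemma]\label{lem:iso}
The map $S$ is an isometry from $L^2(B;L^2_\bK)$ into $L^2(\R^2)$. It maps $L^2(B;H^2_\bK)$ boundedly into $H^2(\R^2)$, and it satisfies $pS=S(p+\varepsilon\xi)$ and $VS=SV$.
\end{lemma}

For $a\in L^2(B;\C^2)$, put $Ja=S\Phi a$. Then
$$(Ja)(\bx)=\varepsilon\sum_{j=1,2}\alpha_j(\varepsilon\bx)\Phi_j(\bx),\qquad \alpha_j(y)=\frac1{2\pi}\int_Be^{i\xi\cdot y}a_j(\xi)\,d\xi .$$
So $J$ is an isometry with range $\BL$. This range is therefore closed, and
\begin{equation}\label{eq:proj}
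\PBL=JJ^* .
\end{equation}

\section{Effective Dirac dynamics}\label{sec:eff}

In Fourier variables and in the slow time $T=\varepsilon t$, the effective Dirac equation is
\begin{equation}\label{eq:dirac}
i\partial_Ta(T,\xi)=D\big(\xi-A(T)\big)\,a(T,\xi),\qquad a(0,\cdot)=a_0\in L^2(B;\C^2).
\end{equation}
It conserves $|a(T,\xi)|$ for each $\xi$. Its monodromy operator $\MD:a_0\mapsto a(\Tper,\cdot)$ is unitary on $L^2(B;\C^2)$.

\begin{remark}
The equation in \cite{SW22} has $\xi+A$ in place of $\xi-A$. Since $\sigma_3D(\kappa)\sigma_3=D(-\kappa)$, the unitary map $a(\xi)\mapsto\sigma_3a(-\xi)$ carries either equation to the other. The two monodromy operators thus have the same spectrum, and \eqref{eq:gap} is the gap condition of \cite{SW22}.
\end{remark}

\begin{proposition}[Approximate intertwining]\label{prop:dyn}
Let $N=e^{i\ED\Tper/\varepsilon}M^\varepsilon$ and
$$\delta(\varepsilon)=\|NJ-J\MD\| .$$
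If $A\in C^1$, then $\delta(\varepsilon)\le C\varepsilon$ with $C$ independent of $\varepsilon$. If $A$ is only continuous, then $\delta(\varepsilon)\to0$ as $\varepsilon\to0$.
\end{proposition}

\subsection{The Dirac gap for circular forcing}\label{sec:circ}

This subsection is not needed for Theorem \ref{thm:main}. It records when \eqref{eq:gap} can be met for the forcing \eqref{eq:circ}, following the rotating-frame calculation of \cite[Section 3.1]{SW22}.

At $\xi=0$, the substitution $a=e^{i\omega T\sigma_3/2}b$ turns \eqref{eq:dirac} into $i\partial_Tb=(\frac\omega2\sigma_3-\vD R\sigma_1)b$. The Floquet multipliers at $\xi=0$ are therefore
$$-\exp\Big(\pm i\pi\sqrt{1+4\vD^2R^2/\omega^2}\Big).$$
They differ from $1$ unless
\begin{equation}\label{eq:res}
\vD^2R^2=n(n+1)\,\omega^2\quad\text{for some integer } n\ge0 .
\end{equation}
The multipliers depend continuously on $\xi$. So, outside the case \eqref{eq:res}, condition \eqref{eq:gap} holds for small $d_0$ and $\tilde g$. In the case \eqref{eq:res} we have $1\in\spec(\MD)$ for every $d_0$, and there is no gap to transfer. This exception is not mentioned in \cite{SW22}; see Remark \ref{rem:needed}.

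\section{Main result; states in the gap are nearly orthogonal to Dirac wave-packets}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $A$ be continuous and $\Tper$-periodic, let $d_0$ and $\tilde g$ satisfy \eqref{eq:gap}, and let $0<g<\tilde g$. Then
\begin{equation}\label{eq:main}
\big\|\PBL\,\Pi^\varepsilon(\cI(g))\big\|\ \le\ \frac{\delta(\varepsilon)}{2\sin(\tilde g\Tper/2)-2\sin(g\Tper/2)} .
\end{equation}
The right side tends to zero with $\varepsilon$, and is $\mathcal{O}(\varepsilon)$ if $A\in C^1$. In particular, there is $\varepsilon_0>0$ such that \eqref{eq:SW} holds with $C_2=\Tper/2\pi$ for all $0<\varepsilon<\varepsilon_0$, all intervals $\cI'\subset\cI(g)$, and all $u=\Pi^\varepsilon(\cI')u$.
\end{theorem}

\begin{remark}\label{rem:needed}
A gap hypothesis is necessary. Suppose that $1\in\spec(\MD)$, fix any $g\in(0,\pi/\Tper)$, and choose a unit vector $a$ with $\|(\MD-I)a\|\le\varepsilon$. Then $\|(N-I)Ja\|\le\delta(\varepsilon)+\varepsilon$. By the spectral theorem, $u=\Pi^\varepsilon(\cI(g))Ja$ satisfies
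$$\|u-Ja\|\le\frac{\delta(\varepsilon)+\varepsilon}{2\sin(g\Tper/2)}\longrightarrow0 .$$
Since $Ja$ is a unit vector in $\BL$, no bound of the form \eqref{eq:SW} can hold.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

The spectrum of $\MD$ is not empty, so \eqref{eq:gap} forces $\tilde g\Tper\le\pi$. Hence
$$r=2\sin(g\Tper/2)\quad\text{and}\quad\tilde r=2\sin(\tilde g\Tper/2)$$
satisfy $r<\tilde r$. Let $\Pi=\Pi^\varepsilon(\cI(g))$. By the spectral theorem, the definition of $\cI(g)$ and \eqref{eq:gap} give, respectively,
$$\|(N-I)\Pi\|\le r,\qquad \|(\MD-I)^{-1}\|\le1/\tilde r .$$
Put $X=\Pi J$. Since $\Pi$ commutes with $N$,
$$X(\MD-I)=(N-I)\Pi X-\Pi\,(NJ-J\MD).$$
Taking norms,
$$\tilde r\,\|X\|\ \le\ \|X(\MD-I)\|\ \le\ r\|X\|+\delta(\varepsilon).$$
By \eqref{eq:proj}, $\|\PBL\Pi\|=\|JX^*\|=\|X\|$. This proves \eqref{eq:main}, and Proposition \ref{prop:dyn} gives the behavior of its right side.

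Choose $\varepsilon_0$ so that this right side is at most $\frac12$ for $\varepsilon<\varepsilon_0$. If $\cI'\subset\cI(g)$ and $u=\Pi^\varepsilon(\cI')u$, then $u=\Pi u$. Therefore
$$\|(I-\PBL)u\|\ \ge\ \tfrac12\|u\|\ \ge\ \frac{\Tper}{2\pi}(\tilde g-g)\|u\| ,$$
which is \eqref{eq:SW}. \qed

\section{Proof of the Isometry Lemma \ref{lem:iso}}\label{sec:pfiso}

First let $F=\sum_\bq F_\bq(\xi)e^{i\bq\cdot\bx}$ be a finite sum over $\bq\in\bK+\Lambda^*$, with each $F_\bq\in L^2(B)$ extended by zero. The substitution $\bk=\bq+\varepsilon\xi$ in \eqref{eq:S} shows that the unitary Fourier transform of $SF$ is
$$\sum_\bq\varepsilon^{-1}F_\bq\Big(\frac{\bk-\bq}{\varepsilon}\Big).$$
The summands are supported in the discs $\bq+\varepsilon B$, which are disjoint because $\varepsilon d_0\le1$. Hence $\|SF\|^2=\sum_\bq\|F_\bq\|^2=\|F\|^2$.

Such sums are dense in $L^2(B;L^2_\bK)$, and \eqref{eq:S} is continuous from this space to $L^2_{\rm loc}(\R^2)$ by the Cauchy--Schwarz inequality. So $S$ is an isometry on the whole space. The identity $VS=SV$ is clear from \eqref{eq:S}. Differentiating under the integral sign, in the sense of distributions, gives $pS=S(p+\varepsilon\xi)$. Applying this twice gives the $H^2$ bound. \qed

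\section{Validity of the Dirac dynamics: Proof of Proposition \ref{prop:dyn}}\label{sec:pfdyn}

\subsection{The approximate solution}

By \eqref{eq:D}, the map $\Phi D(\kappa)-(2\kappa\cdot p)\Phi$ takes its values in $(\ker h)^\perp={\rm ran}\,h$. So there are linear maps $Q(\kappa):\C^2\to H^2_\bK$ with
\begin{equation}\label{eq:cell}
hQ(\kappa)+(2\kappa\cdot p)\Phi-\Phi D(\kappa)=0 .
\end{equation}
We choose them for $\kappa=(1,0)$ and $\kappa=(0,1)$, and extend linearly in $\kappa$.

Set $\eta=\xi-A(T)$ and $c=|\xi|^2-2A(T)\cdot\xi$. Both are bounded for $\xi\in B$ and $T\in\R$. In the slow time, the Hamiltonian is
$$L(T)=\varepsilon^{-1}\big(H^\varepsilon(T/\varepsilon)-\ED\big)=\varepsilon^{-1}(p^2+V-\ED)-2A(T)\cdot p .$$
By Lemma \ref{lem:iso}, moving it past $S$ replaces $p$ by $p+\varepsilon\xi$:
\begin{equation}\label{eq:LS}
L(T)\,S=S\,\big(\varepsilon^{-1}h+2\eta\cdot p+\varepsilon c\big)\qquad\text{on } L^2(B;H^2_\bK).
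\end{equation}

Assume that $A\in C^1$. Let $a$ solve \eqref{eq:dirac}, and define
$$G=Q(\eta)a,\qquad F=\Phi a+\varepsilon G,\qquad \psi=SF=Ja+\varepsilon SG .$$
We have $\partial_TG=-Q(A')a-iQ(\eta)D(\eta)a$ and $|a(T,\xi)|=|a_0(\xi)|$. It follows that $\psi\in C^1(\R;H^2(\R^2))$ and that
\begin{equation}\label{eq:bounds}
\|F\|+\|G\|+\|\partial_TG\|\le C\|a_0\|\qquad\text{in } L^2(B;H^2_\bK).
\end{equation}
Here and below, $C$ is independent of $\varepsilon$, $T$ and $a_0$. Using \eqref{eq:LS}, $h\Phi=0$ and \eqref{eq:dirac}, we find
\begin{equation}\label{eq:residual}
(L-i\partial_T)\psi=S\big[hG+(2\eta\cdot p)\Phi a-\Phi D(\eta)a\big]+\varepsilon S\big[cF+(2\eta\cdot p)G-i\partial_TG\big].
\end{equation}
The first bracket vanishes by \eqref{eq:cell}. Since $S$ is an isometry, \eqref{eq:bounds} gives
\begin{equation}\label{eq:small}
\|(L-i\partial_T)\psi\|\le C\varepsilon\|a_0\|,\qquad \|\psi-Ja\|\le C\varepsilon\|a_0\| .
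\end{equation}

\subsection{Bounding the error}

Let $W(T)=e^{i\ED T/\varepsilon}U^\varepsilon(T/\varepsilon)$, so that $W(0)=I$ and $W(\Tper)=N$. By \eqref{eq:flow},
$$\partial_T(W^*\psi)=iW^*(L-i\partial_T)\psi .$$
Integrate over $[0,\Tper]$. Unitarity and the first bound in \eqref{eq:small} give $\|\psi(\Tper)-N\psi(0)\|\le C\varepsilon\|a_0\|$. By the second bound, we may replace $\psi(0)$ by $Ja_0$ and $\psi(\Tper)$ by $J\MD a_0$. Thus $\delta(\varepsilon)\le C\varepsilon$ when $A\in C^1$, which includes the forcing \eqref{eq:circ}.

If $A$ is only continuous, take a $\Tper$-periodic $\tilde A\in C^1$ and repeat the argument with the single change $G=Q(\xi-\tilde A)a$. By \eqref{eq:cell}, the first bracket in \eqref{eq:residual} now equals $hQ(A-\tilde A)a$. Therefore
$$\delta(\varepsilon)\le C_0\|A-\tilde A\|_\infty+C_{\tilde A}\,\varepsilon ,$$
where $C_0$ depends on neither $\tilde A$ nor $\varepsilon$. Let $\varepsilon\to0$, and then let $\tilde A\to A$ uniformly. This gives $\delta(\varepsilon)\to0$. \qed

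\end{document}
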